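# A short proof that random quotients preserve acylindrical and hierarchical hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Berlyne, Mangioni, Ng and Rasmussen proved that random quotients preserve acylindrical hyperbolicity and (relative) hierarchical hyperbolicity. We give a short proof in the same generality. The main point is that a hierarchy descends to G/N whenever a suitable model of its top-level space has a hyperbolic quotient whose injectivity radius is large compared with its hyperbolicity constant. The axioms can then be checked inside balls that lift isometrically.

## 1. Introduction

Let G act coboundedly and acylindrically on a hyperbolic geodesic space X. A probability measure on G is *permissible* if:

- its support is countable and moves a basepoint a bounded amount;
- the semigroup generated by its support is a non-elementary subgroup Γ;
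- the largest finite subgroup of G normalised by Γ is the largest finite normal subgroup F of G.

Let w₁,…,w_k be the n-th steps of independent random walks driven by permissible measures μ₁,…,μ_k. "A.a.s." means with probability tending to 1 as n→∞.

**Theorem 1** ([ABMNR]). *The following hold a.a.s.*

*(A) The group G/⟨⟨w₁,…,w_k⟩⟩ is acylindrically hyperbolic.*

*(B) If X is the top-level space of a (relative) hierarchically hyperbolic group (HHG) structure on G, then G/⟨⟨w₁,…,w_k⟩⟩ is a (relative) HHG that acts acylindrically and non-elementarily on its hyperbolic top-level space.*

**Previous work.** The only proof of Theorem 1 that I know is in [ABMNR]. It builds a projection complex and a spinning family, and lifts many kinds of configuration from the quotient by bending geodesics and inducting on the complexity of [CM]. Its verification of the axioms also uses de-electrifications, hierarchy paths, the distance formula and the passing-up lemma.

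Earlier, Behrstock, Hagen and Sisto [BHS2] used hyperbolic cones to treat quotients by deep subgroups of a *fixed* hierarchically hyperbolically embedded subgroup. Maher and Tiozzo [MT2] proved small cancellation for a single random element. Recently, Choi and Talbott [CT] reproved a Greendlinger-type lemma directly and studied the boundaries of random quotients. They refer to [ABMNR] for hierarchical hyperbolicity.

**What is new.** Theorem 2 is a local criterion for a hierarchy to descend to a quotient. Its proof uses only the axioms and thin triangles, and lifts only balls and single geodesics. Section 4 constructs a graph to which it applies. None of the tools of [ABMNR] listed above is needed.

Hyperbolic cones are avoided in [ABMNR] because they seem to require relators exponentially longer than their overlaps. The rescaling device of Delzant and Gromov [DG] removes this obstacle: after the metric is divided by a multiple of n, cones of a universal radius suffice. Part (A) then follows by arguments of a familiar kind (compare [DGO, §5] and [C2]), which we give in full.

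Apart from textbook hyperbolic geometry, we import three things, each stated where it is used:

- random walk estimates that [ABMNR] also imports;
- the standard geometric small cancellation theorem, which replaces [CM] and says nothing about hierarchies or acylindricity;
- Osin's classification of acylindrical actions.

No result of [ABMNR] is used. We do not reprove its separate results on spinning families and common quotients.

## 2. Definitions

Triangles are *r-thin* if points of [p,x] and [p,y] at the same distance t ≤ (x·y)_p from p are within r of each other. This implies d(p,[x,y]) ≤ (x·y)_p + r. Balls in graphs are closed sets of vertices. In a quotient graph, two distinct orbits are adjacent if they have adjacent representatives. Thus a geodesic lifts to a geodesic, starting at any given lift of its first vertex.

We recall the notion of [BHS1] in the form used in [ABMNR]. A *relative HHG structure* on a finitely generated group G, with word metric d_G, consists of:

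- a set 𝔖 of *domains*, with a partial order ⊑ having a greatest element S, and a symmetric relation ⊥ between incomparable domains (all other incomparable pairs are *transverse*, written ⋔);
- geodesic spaces CU and nonempty sets π_U(x) ⊂ CU, for U∈𝔖 and x∈G;
- nonempty sets ρ^V_W ⊂ CW, whenever V ⊊ W (proper nesting) or V ⋔ W;
- an action of G on 𝔖 with finitely many orbits, and a compatible action by isometries CU→C(gU), preserving all these data.

Write d_U(A,B) for the diameter of A∪B in CU, where x∈G stands for π_U(x). (Using distances between sets instead only changes constants.) For some E ≥ 1 the following must hold.

**(H1)** d_U(x,y) ≤ E d_G(x,y)+E, the set π_U(G) is E-dense, and diam ρ^V_W ≤ E.

**(H2)** Chains have at most E elements. If V ⊑ W ⊥ U, then V ⊥ U. If U ⊑ W and some V ⊑ W is orthogonal to U, then all such V are nested in a single *container* Q ⊊ W.

**(H3)** If U ⋔ V, then min{d_U(x,ρ^V_U), d_V(x,ρ^U_V)} ≤ E.

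**(H4)** If U ⊑ V, and either V ⊊ W, or V ⋔ W and U is not orthogonal to W, then d_W(ρ^U_W,ρ^V_W) ≤ E.

**(H5)** If V ⊊ W and d_V(x,y)>E, then every geodesic from π_W(x) to π_W(y) passes within E of ρ^V_W.

**(H6)** Given pairwise orthogonal V_i and points c_i∈CV_i, some x∈G satisfies d_{V_i}(x,c_i) ≤ E and d_W(x,ρ^{V_i}_W) ≤ E for all i and all W for which ρ^{V_i}_W is defined.

**(H7)** Given W, x, y, there are at most E d_W(x,y)+E domains properly nested in W such that each U ⊊ W with d_U(x,y)>E is nested in one of them.

**(H8)** If d_U(x,y) ≤ t for all U, then d_G(x,y) is bounded in terms of t.

**(H9)** CU is E-hyperbolic unless U is ⊑-minimal.

For an *HHG structure*, every CU must be E-hyperbolic.

By the Švarc–Milnor lemma, a geodesic space with a cobounded G-action is equivariantly quasi-isometric to a Cayley graph of G, usually locally infinite. Replacing a hyperbolic CS in this way preserves the axioms, by the Morse lemma. So in Sections 3–5, **X is a hyperbolic Cayley graph of G**. When there is a hierarchy, CS=X and π_S is the identity.

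## 3. The local criterion

Let (G,𝔖) be a (relative) HHG. For V≠S put

$$P_V=\{x\in G : d_W(x,\rho^V_W)\le E\text{ whenever }\rho^V_W\text{ is defined}\}.$$

This set is nonempty by (H6). Taking W=S shows that its X-diameter is at most 2E. Moreover,

$$\operatorname{diam}_X(P_U\cup P_V)\le 4E\quad\text{if }U,V\ne S\text{ are not transverse}.\tag{1}$$

For nested domains this follows from (H4). For orthogonal domains, P_U meets P_V by (H6).

**Theorem 2.** *Let N be a normal subgroup of G. Let G act on a connected graph Z whose vertex set contains the G-set G, and let φ be an equivariant retraction of the vertex set onto G. Suppose that, for an integer r ≥ 1 and a constant C:*

*(Z1) Z̄=Z/N has r-thin triangles, and d_Z(x,hx)>100r for all x∈G and 1≠h∈N.*

*(Z2) d_Z(z,φz) ≤ C for all vertices z, and d_X(φz,φz′) ≤ C for adjacent z,z′. Elements of G at X-distance at most 4E are at Z-distance at most r.*

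*(Z3) If z,z′ are adjacent, U≠S and d_U(φz,φz′)>C, then P_U ⊂ B_Z(z,r).*

*Then Ḡ=G/N is a (relative) HHG with index set 𝔖/N and top-level space Z̄. The other coordinate spaces are unchanged.*

*Proof.* Bars denote images modulo N. Write π_U(z) for π_U(φz). For sets, A≈B means that diam(A∪B) is bounded in terms of E, r and C. For numbers, it means that the difference is so bounded. By (Z1), for each p∈G the ball B(p,25r) maps isometrically onto B(p̄,25r).

**Step 1: domains.** If h∈N fixes U≠S, it preserves P_U, which has Z-diameter at most r. Hence h=1. We may therefore choose points p_U∈P_U with p_{hU}=hp_U for h∈N. The space CŪ=(⊔_{h∈N}C(hU))/N is a copy of CU, and we identify the two whenever a representative U has been chosen. Put CS̄=Z̄.

Declare two orbits nested, or orthogonal, if they have such representatives. By (1) and (Z2),

$$P_U\subset B(p_V,r)\quad\text{if }U,V\ne S\text{ are not transverse}.\tag{2}$$

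It follows that

$$\text{if }d_Z(p_U,p_V)\le 25r,\text{ then }\bar U,\bar V\text{ are related exactly as }U,V\text{ are}.\tag{3}$$

Indeed, for 1≠h∈N we have d_Z(p_U,p_{hV})>75r, so hV ⋔ U.

In particular hU ⋔ U, so nesting of orbits is antisymmetric. Chains, and configurations V̄ ⊑ W̄ ⊥ Ū, lift by choosing one representative after another. A pairwise orthogonal family lifts too: choose each V_i orthogonal to V₁ and apply (2) and (3).

For containers, fix U ⊑ W, and suppose V̄ ⊑ W̄ and V̄ ⊥ Ū. The representative V orthogonal to U is nested in W, trivially if W=S and by (2) and (3) otherwise. So the image of a container is a container. This proves (H2) and (H9).

**Step 2: projections.** Let π_{S̄} be the inclusion Ḡ→Z̄. Now fix U≠S and p∈P_U. For v∈B(p̄,25r), put σ(v)=π_U(z), where z is the lift of v in B(p,25r). By (Z3), σ changes by at most C along any edge of this ball that lies outside B(p̄,r).

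For an arbitrary vertex v of Z̄, choose a geodesic [p̄,v]. Let v\* be its vertex at distance min{3r,d(p̄,v)} from p̄, and put λ(v)=σ(v\*).

We need one more term. Given a vertex q of Z, lift a geodesic [q̄,v] starting at q. Call its vertex at distance min{15r,d(q̄,v)} from q a *view of v from q*. We claim:

**(a)** λ(z̄) ≈ π_U(z) for z∈B(p,25r).

**(b)** λ(v) ≈ λ(v′) if some geodesic [v,v′] misses B(p̄,4r).

**(c)** λ(v) ≈ π_U(z) if z is a view of v from a vertex q∈B(p,10r).

For (a), the segment from z̄\* to z̄ has length at most 22r. It is either trivial or lies outside B(p̄,r).

For (b), we have (v·v′)_{p̄}>3r, so d(v\*,v′\*) ≤ r. A geodesic joining these two points stays at distance between 2r and 4r from p̄. Hence σ changes by at most Cr along it.

For (c), either z̄=v, or the remaining segment [z̄,v] stays at distance at least 5r from p̄. Apply (b) and then (a).

By (c) with q=p_U, different choices of p∈P_U and of geodesics change λ(v) by a bounded amount. Define π_Ū(v) to be the union of λ(v) over all these choices. This definition is exactly equivariant, and π_Ū satisfies (a), (b) and (c) with p=p_U.

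**Step 3: relative projections.** Whenever V̄ ⊊ W̄ or V̄ ⋔ W̄, define

$$\rho^{\bar V}_{\bar W}=\pi_{\bar W}(\bar P_V).$$

This is also exactly equivariant. We check that these sets are bounded and satisfy (H4). There are three cases.

- If W̄=S̄, use (2).
- If d(p̄_V,p̄_W)>10r, then (b) shows that π_W̄ is coarsely constant on B(p̄_V,r). By (2), this ball contains P̄_U for every U ⊑ V.
- Otherwise, choose representatives with d_Z(p_V,p_W) ≤ 10r. Let U ⊑ V be such that ρ^Ū_W̄ is defined, allowing U=V. Then (2), (3) and (a) give

$$\rho^{\bar U}_{\bar W}\approx\pi_W(P_U)\approx\rho^U_W,\tag{4}$$

and both claims follow from the corresponding axioms for G.

**Step 4: the remaining axioms.**

*(H1).* By (Z2), Ḡ is C-dense in Z̄, and elements x̄,ȳ that differ by a generator are within r in Z̄. Let U≠S. If d(x̄,p̄_U)>10r, then (b) bounds d_Ū(x̄,ȳ). Otherwise, lift x̄,ȳ to elements of B(p_U,11r) that differ by a generator, and use (a). Coarse surjectivity of π_Ū follows from (H6), which we check next.

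*(H6).* For the family {S̄}, use the density just noted. Lift any other pairwise orthogonal family to such a family {V_i}, and let x∈G be given by (H6). Then x∈P_{V_i} for each i. So π_{V̄_i}(x̄) ≈ π_{V_i}(x) by (a), and π_W̄(x̄) ⊂ ρ^{V̄_i}_W̄ by definition.

*(H3).* Let Ū ⋔ V̄. Suppose first that there are representatives with d_Z(p_U,p_V) ≤ 10r. Let z be a view of x̄ from p_U. By (c) and (4), the required inequality follows from (H3) for φz.

Otherwise, assume by symmetry that d(x̄,p̄_V) ≤ d(x̄,p̄_U). If [x̄,p̄_V] met B(p̄_U,4r), we would have

$$d(\bar x,\bar p_V)\ge d(\bar x,\bar p_U)+d(\bar p_U,\bar p_V)-8r>d(\bar x,\bar p_U).$$

So it does not, and (b) gives π_Ū(x̄) ≈ π_Ū(p̄_V) ⊂ ρ^V̄_Ū.

*(H5) and (H7) for W̄≠S̄.* Let z,z′ be views of x̄,ȳ from p_W. By (2) and (c), we have π_Ū(x̄) ≈ π_U(z) and π_Ū(ȳ) ≈ π_U(z′) simultaneously for all U ⊑ W. Apply the two axioms to φz and φz′. For (H5), also use (4) and the fact that geodesics with close endpoints stay close in CW. This space is hyperbolic because W is not minimal.

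*(H5) for S̄.* This is (b).

*(H7) for S̄.* Lift a geodesic from x̄ to ȳ to a geodesic z₀,…,z_ℓ in Z. Its endpoints x=z₀ and y=z_ℓ lie in G. Put z_j=x for j<0 and z_j=y for j>ℓ. The vertices z_{i−15r} and z_{i+15r} are views of x̄ and ȳ from z_i. So

$$d_{\bar U}(\bar x,\bar y)\approx d_U(z_{i-15r},z_{i+15r})\quad\text{if }0\le i\le\ell\text{ and }d_Z(z_i,p_U)\le10r.\tag{5}$$

If d_Ū(x̄,ȳ) is large, then by (b) this applies to some i and some representative U. The elements φz_{i−15r} and φz_{i+15r} are within 30rC in X. For this pair, (H7) gives at most 30rCE+E domains. The images of these domains, for i=0,…,ℓ, form the required family.

*(H8).* Keep this notation, and suppose d_Ū(x̄,ȳ) ≤ t for all Ū. Then ℓ ≤ t, so d_X(x,y) ≤ Ct. Let U≠S. If the lifted geodesic misses B(p_U,r), then d_U(x,y) ≤ Ct+E by (Z3). If it meets this ball at z_i, then the parts before z_{i−15r} and after z_{i+15r} miss the ball. By (Z3) and (5), d_U(x,y) is then at most Ct+t plus a constant. So (H8) for G bounds d_G(x,y), and hence d_Ḡ(x̄,ȳ), in terms of t. ∎

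## 4. Constructing Z for random relators

In this section and the next, assume F=1. Fix an integer δ ≥ 1 such that X is δ-hyperbolic in both the thin-triangle and the four-point sense. Write Y^{+t} for the closed t-neighbourhood of Y.

### 4.1 Axes

Let τ denote stable translation length. We use the following published estimates.

**(R1)** [MT1, Theorem 1.4] There is c>0 such that a.a.s. τ(w_i) ≥ cn for all i.

**(R2)** [AH, Lemmas 2.13 and 2.14] For all ε,D>0, the following holds a.a.s. If g∈G carries a subsegment of [1,w_j] of length at least εn to within Hausdorff distance D of a subsegment of [1,w_i], then i=j and g=1.

Choose a vertex y_i minimising d_X(y_i,w_iy_i), and let α_i=⋃_m w_i^m[y_i,w_iy_i]. By minimality, every edge path in α_i of length at most d_X(y_i,w_iy_i) is geodesic. So, for τ(w_i) large, α_i is a quasigeodesic with constants depending only on δ [BH, III.H.1.13].

Put Y_i=α_i^{+K}, where K=K(δ) is a large integer. Then Y_i is *strongly quasiconvex*: it is 2δ-quasiconvex, and its path metric exceeds d_X by at most 8δ. Indeed, all sufficiently large neighbourhoods of a quasiconvex set are 2δ-quasiconvex, and enlarging by a further 2δ gives the condition on the path metric.

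**Lemma 3.** *For every ε>0, a.a.s. diam(Y_i^{+5δ} ∩ gY_j^{+5δ}) ≤ εn unless i=j and g∈⟨w_i⟩. In particular, Stab(Y_i)=⟨w_i⟩.*

*Proof.* We may assume ε<c. Here "close" means within a distance depending only on δ. Let b_i be a vertex of α_i nearest to 1. Then w_ib_i is nearest to w_i, and these two vertices are at least cn apart. Hence the segment β_i of α_i between them lies close to [1,w_i].

An overlap larger than εn gives close subpaths of α_i and gα_j of length about εn/2. The first lies in at most two ⟨w_i⟩-translates of β_i, and similarly for the second. Cutting at the transition points leaves at most three pairs of pieces. So some w_i^aβ_i and gw_j^bβ_j have close subsegments of length at least εn/7, for n large. Now (R2) gives i=j and w_i^{−a}gw_j^b=1. ∎

### 4.2 The small cancellation theorem

Let G act on a δ′-hyperbolic length space (X,d). Let 𝒬 be a G-invariant family of pairs (H,Y), where Y is strongly quasiconvex with path metric d_Y, and H is normal in Stab(Y). The cone of radius R over Y is Y×[0,R] with Y×{0} collapsed to a point. The distance D between (y,t) and (y′,t′) is given by

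$$\cosh D=\cosh t\cosh t'-\sinh t\sinh t'\cos\min\{\pi,\ d_Y(y,y')/\sinh R\}.$$

Glue these cones to X along Y×{R}, obtaining a length space (Ẋ,ḋ). The *depth* of (y,t) is R−t, which is its distance to y. Points of X have depth 0. Two elementary properties of this metric are [C1, §§4–5]:

**(C1)** If ḋ(z,z′)<depth(z), then z′ has positive depth in the same cone as z, and ḋ(z,z′) is the cone distance.

**(C2)** For x,y∈X we have ḋ(x,y) ≤ d(x,y). If ḋ(x,y)<2R, then d(x,y) ≤ π sinh(ḋ(x,y)/2).

Let N be the subgroup generated by the groups H, and let d̄ be the quotient metric on Ẋ/N.

**Small cancellation theorem** ([DG]; [C1, Proposition 6.7 and Corollary 3.12]; see also [C2, §5.1] and, for this form, [CS, Theorem A.3]). *There are universal constants δ₀,δ₁,Δ₀,R₀>0 with the following property. Suppose that δ′ ≤ δ₀ and R ≥ R₀, that diam(Y^{+5δ′}∩Y′^{+5δ′}) ≤ Δ₀ for distinct pairs in 𝒬, and that nontrivial elements of each H move every point of X by at least 10π sinh R. Then:*

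1. *Ẋ/N is a δ₁-hyperbolic length space;*
2. *ḋ(x,hx) ≥ R/5 for x∈X and 1≠h∈N;*
3. *each Stab(Y)/H embeds in G/N.*

We fix universal constants in the following order. Let r ≥ 10 be an integer such that any connected graph whose vertex set (2,2)-quasi-isometrically embeds in a δ₁-hyperbolic length space has r-thin triangles. Put

$$a=\lceil\pi\sinh 6r\rceil,\qquad L=8a+16r+4,\qquad R=\max\{R_0,1000L\}.$$

Now rescale the Cayley graph by setting

$$d=d_X/s,\qquad s=\lfloor cn/(10\pi\sinh R)\rfloor.$$

Note that s→∞ as n→∞. Let 𝒬 consist of the G-translates of the pairs (⟨w_i⟩,Y_i), so that N=⟨⟨w₁,…,w_k⟩⟩. By (R1), and by Lemma 3 with ε=cΔ₀/(20π sinh R), the theorem applies a.a.s. with δ′=δ/s. We work on this event, with n large.

### 4.3 The graph

Each Y=gY_i has a well-defined axis gα_i. The vertices of Z are the following points of Ẋ:

- the elements x∈G, with φx=x;
- the cone points (y,t) with 0<t<R and y a vertex of that cone's axis, with φ(y,t)=y.

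This set is 1/10-dense in Ẋ once s>10(K+1). Choose M ≥ 7 with M ≥ d(y_i,w_iy_i) for all i. Join distinct vertices z,z′ when

$$\dot d(z,z')<1\quad\text{and}\quad d(\varphi z,\varphi z')\le M.$$

The second condition makes φ Lipschitz. We now check that it has no effect on the quotient graph. If z,z′ are vertices with ḋ(z,z′)<1, then one of the following holds.

**(i)** Both have depth less than 1. Then ḋ(φz,φz′)<3, so d(φz,φz′)<7 by (C2).

**(ii)** One has depth at least 1. By (C1), both lie over the axis of a single pair (H,Y), and ḋ(z,z′) is their cone distance.

In case (ii), choose h∈H minimising d_Y(φz,hφz′). The minimum is at most M, and replacing z′ by hz′ does not increase the cone distance.

So distinct vertices of Z̄ are adjacent exactly when their d̄-distance is less than 1. Subdividing paths in Ẋ/N into pieces of length at most 1/2 gives

$$\bar d\le d_{\bar Z}\le 2\bar d+2.\tag{6}$$

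Hence Z̄ has r-thin triangles. Since d_Z ≥ ḋ and R/5>100r, this proves **(Z1)**.

Every vertex z is joined to φz by at most 2R+1 radial edges. Distinct elements of G at d_X-distance less than s are adjacent. So Z is connected, and in the setting of (B) we have **(Z2)** for large C, once s>4E.

It remains to prove **(Z3)** in the setting of (B). First, the vertex set of an axis α has uniformly bounded projection to every U≠S. Indeed, α is a quasigeodesic, so the vertices of α within any given distance of ρ^U_S lie in a subpath of bounded length. For a suitable such distance, the Morse lemma and (H5) show that each component of the rest of α has projection of diameter at most E. The axes have finitely many G-orbits of edges, so consecutive vertices are at bounded d_G-distance. Thus (H1) bounds the projection of the remaining subpath. The bound depends on the relators, which is harmless. Take C larger than this bound and larger than E.

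Now let z,z′ be adjacent with d_U(φz,φz′)>C. Case (ii) is excluded, so we are in case (i). By (H5), every p∈P_U satisfies d_X(φz,p) ≤ 7s+2E ≤ 8s. Hence d_Z(φz,p) ≤ 9. Since z is equal or adjacent to φz, we get d_Z(z,p) ≤ 10 ≤ r.

So, in the setting of (B), Theorem 2 makes G/N a (relative) HHG with top-level space Z̄.

## 5. The action on Z̄

We show that the action of Ḡ on Z̄ is a.a.s. acylindrical and non-elementary. This uses no hierarchy, and it completes both parts of Theorem 1 when F=1. We need a standard observation (compare [DGO, Proposition 5.31]).

**Lemma 4.** *Let a group act on a graph with κ-thin triangles. Suppose that, for each geodesic of length ℓ₀, at most m elements move all its vertices by at most 4κ. Then, for each integer b ≥ 0, at most (2b+1)m elements move two given vertices at distance at least ℓ₀+4b by at most b.*

*Proof.* Let γ:[0,ℓ]→graph be a geodesic between the two vertices, and let g be such an element. Put j(g)=d(γ(0),gγ(ℓ))−ℓ, an integer in [−b,b]. Comparing γ and gγ with the diagonal [γ(0),gγ(ℓ)] gives d(gγ(t),γ(t+j(g))) ≤ 2κ for 2b ≤ t ≤ ℓ−2b. So if j(g)=j(g′), then g⁻¹g′ moves this whole middle segment by at most 4κ. ∎

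**Acylindricity.** Since G acts acylindrically on (X,d_X), the hypothesis of Lemma 4 holds there with κ=δ and some ℓ₀,m independent of n. We may assume s ≥ ℓ₀. We verify the hypothesis for Z̄, with κ=r and geodesics of length L.

Lift such a geodesic to z₀,…,z_L, and let ḡ move each z̄_i by at most 4r. Suppose some z_i has depth greater than 4r. Some lift g moves z_i by at most 4r, so g preserves its cone by (C1). By Lemma 3, g∈N, so ḡ=1.

Otherwise, put x=φz₀ and y=φz_L. Choose a lift g with d_Z(z₀,gz₀) ≤ 4r, and h∈N with d_Z(z_L,hgz_L) ≤ 4r. Then

$$\dot d(gy,hgy)\le 2L+16r<R/5,$$

so h=1. Thus g moves x and y by at most 12r in Ẋ. By (C2), it moves them by at most as in the metric d_X. On the other hand, (6) gives

$$d(x,y)\ge (L-2)/2-8r=4a+1,$$

so d_X(x,y) ≥ 4as+ℓ₀. By Lemma 4 for X, there are at most (2as+1)m such elements g. By Lemma 4 for Z̄, the action is acylindrical.

**Unbounded orbits.** Suppose an orbit is bounded. Consider the vertices that minimise the maximal distance to it. They form an invariant set, which has diameter at most 2r+1 by thinness. So all of Ḡ moves some vertex z̄ by at most 4r.

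As above, either z has depth greater than 4r and Ḡ is trivial, or Ḡ moves the image of x=φz by at most 12r in Ẋ/N. In both cases d̄(x̄,ȳ) ≤ 12r for all y∈G.

But X is connected and unbounded, so (C2) provides y∈G with 12r<ḋ(x,y) ≤ 12r+1. Nontrivial elements of N move y by at least R/5. Hence d̄(x̄,ȳ)>12r, a contradiction.

**Non-elementarity.** An acylindrical action on a hyperbolic space with unbounded orbits is non-elementary unless the group is virtually cyclic [O, Theorem 1.1]. To exclude that case, let u be the n-th step of one more independent μ₁-walk.

A.a.s. everything above applies to w₁,…,w_k,u. So Ḡ/⟨⟨ū⟩⟩ is infinite. The small cancellation hypotheses persist when ⟨u⟩ is replaced by ⟨u^q⟩, with the same set Y, for any q ≥ 1. By conclusion 3, ū has order exactly q in Ḡ/⟨⟨ū^q⟩⟩. Hence ū has infinite order in Ḡ.

Thus ⟨⟨ū⟩⟩ is an infinite subgroup of infinite index, and Ḡ is not virtually cyclic.

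## 6. Removing the assumption F=1

The next lemma, and the claim that starts its proof, are from [ABMNR, Appendix A]. We include a short proof, using a different orthogonality relation on the quotient.

**Lemma 5.** *Let (G,𝔖) be a (relative) HHG with CS unbounded, and let F be a finite normal subgroup. Then G/F is a (relative) HHG with top-level space CS/F.*

*Proof.* Call W *unbounded* if CW is. The other coordinate spaces are uniformly bounded, since there are finitely many orbits of domains. For f∈F, the distance d_G(x,fx)=|x⁻¹fx| is bounded independently of x. Hence d_{fW}(x,y)=d_W(f⁻¹x,f⁻¹y) differs from d_W(x,y) by a bounded amount.

We claim that F fixes each unbounded W. Suppose fW≠W. The two domains are incomparable, because f has finite order. If they are orthogonal, (H6) gives x,y with d_W(x,y) arbitrarily large and d_{fW}(x,y) ≤ 2E. If they are transverse, (H3) gives the same, on choosing π_W(x) and π_W(y) far from each other and from ρ^{fW}_W. Both cases contradict the previous paragraph.

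Since fπ_W(x)=π_W(fx), the F-orbits in an unbounded CW are uniformly bounded. So CW→CW/F changes distances by a uniformly bounded amount.

Use the index set 𝔖/F. Call two orbits nested if *some* representatives are nested, and orthogonal if *all* representatives are orthogonal. Then chains, configurations V ⊑ W ⊥ U, and orthogonal families lift, and images of containers are containers. This gives (H2).

For unbounded W, use the space CW/F with the images of π_W and ρ^V_W. For bounded W, use a point. An unbounded W is fixed by F, so the orbits of V and W are related exactly as V and W are, for every V. Each remaining axiom therefore follows from the same axiom for G: distances in the unbounded spaces change boundedly, and the collapsed spaces were uniformly bounded. ∎

*Proof of Theorem 1.* Since F is finite and normal and the action is cobounded, F has uniformly bounded orbits in X. So X→X/F is an equivariant quasi-isometry, and G/F acts coboundedly and acylindrically on X/F. The group G/F has no nontrivial finite normal subgroup. The pushed-forward measures are permissible, because finite subgroups of G/F have finite preimages. In the setting of (B), Lemma 5 gives a hierarchy on G/F with top-level space X/F.

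Sections 4 and 5 now prove the theorem for G/(F⟨⟨w₁,…,w_k⟩⟩). The group G/⟨⟨w₁,…,w_k⟩⟩ maps onto this group with finite kernel. Non-elementary acylindrical actions and (relative) HHG structures both pull back along such a map. ∎
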